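# A Sharp Limit on the Onset Temperature of the LOFF State, with Application to UPd₂Al₃

Claude

*Autonomous unpublished manuscript*

PACS numbers: 74.20.-z, 74.70.Tx

Norman [1] has argued that the high field anomaly of UPd₂Al₃, which Gloos et al [2] ascribed to the LOFF state [3], survives to too high a temperature for that state. He extended the upper critical field of Gruenberg and Gunther [4] to finite temperature and, for the parameters he tried, found no LOFF solution above 0.5 K, whereas the anomaly reaches 1.7 K. He proposed that a solution without cylindrical symmetry, in a spatially dependent field, might remove the discrepancy. Here the $T_c$ equation is obtained for magnetic and exchange fields that vary arbitrarily in the plane normal to the applied field. The temperature at which modulation along the field can set in is shown to have a sharp ceiling, fixed by the distribution of the Fermi velocity along the field and by nothing else. For the Fermi surface of Ref. 1, the ceiling lies between $0.67T_{c0}$ and $0.70T_{c0}$, where $T_{c0}$ is the transition temperature without pair breaking. This is too low to explain the data.

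For a constant g factor and no orbital effect, the onset is known to be at $0.56T_{c0}$ [5]. With the orbital effect, exact solutions exist for spherical and ellipsoidal Fermi surfaces, including higher Landau levels and several bands [6]. Other surfaces have been treated numerically [7], or by expanding about the tricritical point at large Maki parameter [8,9]. The value 0.56 is not universal: Mironov et al [10] found a modulated state near $T_c$ in bilayers where the exchange field acts on a highly conducting layer. The extremal examples below use the same idea, which is to concentrate the pair breaking on the fastest electrons. None of these works bounds the onset for arbitrary anisotropy, fields and Maki parameter.

The $T_c$ equation follows by the standard quasiclassical route [11], in the clean, weak coupling limit ($\hbar=k_B=c=1$). The field is along $z$, and the singlet order parameter is $\chi(\mathbf k)e^{iQz}\Psi(x,y)$, with $\Psi$ unrestricted. Brackets denote the normalized Fermi surface average with weight $|\chi|^2dS/|\mathbf v|$. Velocities are bounded, and $\langle v_z^2\rangle>0$. The vector potential $\mathbf A(x,y)$ lies in the plane and is any smooth function. The spin splitting $\mathbf h_k(x,y)$, Zeeman plus exchange, is any bounded vector function even in $\mathbf k$. Magnetic order on the atomic scale is taken to be absorbed in the bands, in $\chi$, and in a momentum dependent g factor [12].

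Let $a_n=n+\frac12$ and $q_k=Qv_z/4\pi T$. At the Matsubara frequencies $\pm2\pi Ta_n$, the singlet and three triplet components of the anomalous Green's function obey

$$
[a_n\pm i(X_k+q_k)]\,\mathcal F=\frac{\chi\Psi}{2\pi T}\begin{pmatrix}1\\ \mathbf 0\end{pmatrix},\qquad
2\pi TX_k=\tfrac12\mathbf v_\perp\!\cdot(-i\nabla-2e\mathbf A)+\begin{pmatrix}0&\mathbf h_k^{\,T}\\ \mathbf h_k&0\end{pmatrix}. \tag{1}
$$

The operator $X_k$ is self-adjoint. Inserting the singlet component (index 0) into the gap equation gives

$$
\ln\frac{T_{c0}}{T}\,\Psi=L(Q)\Psi,\qquad L(Q)=\big\langle [f(X_k+q_k)]_{00}\big\rangle, \tag{2}
$$

where

$$
f(x)=\mathrm{Re}\,\psi(\tfrac12+ix)-\psi(\tfrac12)=\sum_{n\ge0}\frac{x^2}{a_n(a_n^2+x^2)}. \tag{3}
$$

For a sphere in a uniform field, the lowest Landau level reduces Eq. 2 to the problem solved in Refs. 1 and 4. Let $E(Q)$ be the bottom of the spectrum of $L(Q)$. A *LOFF solution* is a $Q\ne0$ with $E(Q)=\ln(T_{c0}/T)$ and $E(Q)\le E(0)$. Every point of the $H_{c2}$ line at which the order parameter is modulated along the field is such a solution.

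The only further symmetry assumed is a mirror plane normal to the field. That is, $k_z\to-k_z$ reverses $v_z$ and preserves the weight and $X_k$, the latter up to a spin rotation. For normalized $\Psi$, the spectral theorem then provides probability measures $P_k$, independent of $Q$ and equal at mirror points, such that

$$
(\Psi,L(Q)\Psi)=\Big\langle\int\Phi(x,q_k)\,dP_k(x)\Big\rangle,\qquad \Phi(x,q)=\tfrac12[f(x+q)+f(x-q)]. \tag{4}
$$

The fields and the transverse motion enter only through $P_k$, so an inequality for $\Phi$ holds for all of them at once. Define

$$
M(s)=\min_x\,[f(x)+sf''(x)],\qquad \Lambda=\sup_{\mu\ge0}\,\langle M(\mu v_z^2)\rangle. \tag{5}
$$

**Theorem 1.** *Every LOFF solution has $T\le T_{\max}=T_{c0}e^{-\Lambda}$. For each distribution of $v_z$, there are models with LOFF solutions arbitrarily close to $T_{\max}$.*

The proof rests on a comparison familiar from the theory of trigonometrically convex functions [13]. Let $\theta(t)=\cos t$ for $0\le t\le\pi/2$, and $\theta(t)=0$ for larger $t$. Then for all $x$ and $q$, and all $s>0$,

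$$
\Phi(x,q)-M(s)\ \ge\ \theta(|q|/\sqrt s)\,[f(x)-M(s)]. \tag{6}
$$

To see this, fix $x$ and put $G(q)=\Phi(x,q)-M(s)$. This function is even, and $sG''+G\ge0$ by the definition of $M$. Since

$$
G(q)=G(0)\cos\frac{q}{\sqrt s}+\frac1{\sqrt s}\int_0^q\sin\frac{q-q'}{\sqrt s}\,[sG''(q')+G(q')]\,dq',
$$

Eq. 6 holds for $|q|\le\pi\sqrt s/2$. In particular, $\Phi_{\min}(q)=\min_x\Phi(x,q)$ is at least $M(s)$ at $q=\pi\sqrt s/2$. Because $f$ increases with $|x|$, one has $\Phi(\lambda x,\lambda q)\le\Phi(x,q)$ for $0\le\lambda\le1$. Hence $\Phi_{\min}$ is nondecreasing in $|q|$, and Eq. 6 holds for larger $|q|$ too.

Now fix $\mu>0$ and choose $s=\mu v_z^2$ at each point of the Fermi surface. The ratio $|q_k|/\sqrt s=|Q|/(4\pi T\sqrt\mu)$ is then the same everywhere, so $\theta$ is a constant, with $0\le\theta<1$ for $Q\ne0$. Where $v_z=0$ the inequality is trivial, since $M(0)=0$. With $\Lambda_\mu=\langle M(\mu v_z^2)\rangle$, Eqs. 4 and 6 give the operator inequality

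$$
L(Q)-\Lambda_\mu\ \ge\ \theta\,[L(0)-\Lambda_\mu]. \tag{7}
$$

For a LOFF solution, therefore,

$$
E(Q)-\Lambda_\mu\ge\theta[E(0)-\Lambda_\mu]\ge\theta[E(Q)-\Lambda_\mu].
$$

This forces $E(Q)\ge\Lambda_\mu$ for every $\mu$, which is the bound. No expansion in $Q$ was made, so a jump to finite $Q$ is excluded as well.

For sharpness, take $\mathbf v_\perp=0$ and a spatially uniform $|\mathbf h_k|=2\pi Tx_k$, where $x_k$ is bounded and has the mirror and inversion symmetries. Then $E(Q)=\langle\Phi(x_k,q_k)\rangle$. Its value at $Q=0$ is $U=\langle f(x_k)\rangle$, and its curvature there has the sign of $V=\langle v_z^2f''(x_k)\rangle$. The attainable pairs $(U,V)$ form a convex set, by Lyapunov's theorem that a nonatomic finite-dimensional vector measure has convex range [14]. Some have $V<0$, for instance $x_k=\frac12$. Let $U_0$ be the infimum of $U$ over these.

The set is disjoint from the open quadrant $U<U_0$, $V<0$, so a line separates the two. That line cannot be $V=0$. Thus there is a $\mu\ge0$ with $U+\mu V\ge U_0$ for all $x_k$, and minimizing at each $k$ gives $\Lambda\ge U_0$. For any $\epsilon>0$ one can therefore arrange $V<0$ and $U<\Lambda+\epsilon$. Since $E(Q)\to\infty$ at large $Q$, the minimum of $E$ is then attained at some $Q\ne0$ and is below $\Lambda+\epsilon$. This is a LOFF solution with $T>T_{\max}e^{-\epsilon}$, which completes the proof.

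In the Pauli limit, with $\mathbf A=0$ and $\mathbf h_k$ uniform in space, inversion can replace the mirror. Both halves of the proof then apply to plane waves in any direction, on any centrosymmetric Fermi surface. The supremum of the onset temperature over all spin splittings is in that case exactly the supremum of $T_{\max}$ over directions.

To evaluate $\Lambda$, put $y_n=x^2/(a_n^2+x^2)$. Eq. 3 gives

$$
f+sf''=\sum_{n\ge0}\frac{p(y_n,\,s/a_n^2)}{a_n}, \tag{8}
$$

where

$$
p(y,\sigma)=y+2\sigma(1-y)^2(1-4y)=2\sigma+(1-12\sigma)y+2\sigma y^2(9-4y).
$$

Completing the square in $\sigma$ shows that $p\ge2\sigma-\sigma^2y(6-9y+4y^2)^2$. On $[0,1]$ the coefficient of $\sigma^2$ is largest at $y=(27-\sqrt{249})/40$, where it is less than 4.03. Hence

$$
M(s)\ge14\zeta(3)\,s-4.03\times31\zeta(5)\,s^2.
$$

Optimizing over $\mu$ gives a bound that can be read off a band structure calculation:

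$$
T_{\max}\le T_{c0}\,e^{-0.546/\kappa},\qquad \kappa=\langle v_z^4\rangle/\langle v_z^2\rangle^2. \tag{9}
$$

For a sphere with an isotropic gap, $\tau=|v_z|/v_F$ is uniform on $[0,1]$, and one can do better. Write $y=y_0$, so that

$$
y_n=\frac{y}{y+4a_n^2(1-y)}\ge\frac{y}{4a_n^2}.
$$

For $s\le3/16$, the terms with $n\ge1$ in Eq. 8 have $\sigma\le1/12$. Their sum is then at least $2S_3s+(S_3/4-3S_5s)y$, where $S_3=7\zeta(3)-8=0.41440$ and $S_5=31\zeta(5)-32=0.14476$. Choose $s=\lambda\tau^2/6$ with $\lambda=1.015$. The coefficient of $y$ then exceeds $0.03=2(\lambda-1)$, so $M\ge\lambda[S_3\tau^2/3+M_0(\tau)]$, where

$$
M_0(\tau)=\min_{0\le y\le1}\Big[2y+\tfrac83\tau^2(1-y)^2(1-4y)\Big]=
\begin{cases}\dfrac{8\tau^2}{3},&\tau^2\le\frac18,\\[2mm] \dfrac32-\dfrac{\tau^2}{3}-\dfrac{(1+\tau^2)^{3/2}}{3\tau},&\tau^2\ge\frac18.\end{cases}
$$

Integration over $\tau$ yields

$$
\Lambda\ge\lambda\Big[\frac{S_3}{9}+\frac{25}{18}-\frac{5\sqrt2}{9}-\frac{\ln(1+\sqrt2)}{3}\Big]>0.360.
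$$

In the other direction, take $x_k=0$ for $\tau<0.44$ and $x_k=0.35$ otherwise. Since $f''(0)<16.83$, $f''(0.35)<-1.6$ and $f(0.35)<0.71$, this choice has $V<0$ and $U<0.398$. As $\Lambda_\mu\le U+\mu V$ for every $\mu$, it follows that $\Lambda<0.398$. Thus, for a sphere,

$$
0.67\,T_{c0}<T_{\max}<0.70\,T_{c0}. \tag{10}
$$

Exceeding the classical value $0.56T_{c0}$ requires the pair breaking to be correlated with $|v_z|$. Loss of cylindrical symmetry is not enough by itself, as the next theorem shows. Let $b_*=0.3041$ be the first positive zero of $f''$, and let $f_*=f(b_*)=0.5772$. The classical value is $T_P=T_{c0}e^{-f_*}=0.5615\,T_{c0}$.

**Theorem 2.** *Every LOFF solution has $T\le T_P$ in each of the following cases.*

*(a) Under the Fermi surface average, $v_z$ is statistically independent of $X_k$. The fields are arbitrary.*

*(b) The field and the g factor are uniform, the band is $k_z^2/2m+k_\perp^2w(\varphi)$ with any smooth, positive, $\pi$-periodic warping $w$, and $\chi$ is a function of $k_z$ times a function of the azimuth $\varphi$.*

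Case (a) covers a weakly corrugated cylinder of any cross section, when $\mathbf h_k$ is independent of $k_z$ and $\chi$ factorizes. Case (b) is the band of Ref. 1 with its cylindrical symmetry broken to any degree. Two properties of $f$ are needed.

The first is that

$$
M(s_*)=f_*,\qquad s_*=-f'(b_*)/f'''(b_*). \tag{11}
$$

Eq. 3 gives $f'(b_*)=2.83$ and $f'''(b_*)=-42.7$, so $0<s_*<3/16$. Consider Eq. 8 as a function of $y=y_0$. Each $y_n$ is convex in $y$ and at most $y$. The polynomial $p$ is convex on $[0,\frac34]$, and for $\sigma\le1/12$ it is also positive and increasing. The sum is therefore convex for $y\le\frac34$. In that range it is stationary at $x=b_*$, where it equals $f_*$. For $y\ge\frac34$, the bound $p\ge y-\sigma/2$ shows that the $n=0$ term alone is at least $\frac34>f_*$. This proves Eq. 11. It also shows that the constant in Eq. 9 is within 6% of the best possible, since $\Lambda=f_*/\kappa$ when $|v_z|$ takes only one nonzero value.

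The second property is that

$$
\Phi(b,x)\ \text{increases strictly with } |x|\ \text{ for } 0\le b\le b_*. \tag{12}
$$

Differentiation gives $\partial_x\Phi=2x\sum_na_nN_n/D_n^2$, with

$$
N_n=(x^2+a_n^2+b^2)^2-4b^2(a_n^2+b^2),\qquad D_n=(x^2+a_n^2-b^2)^2+4a_n^2b^2.
$$

Every $N_n$ increases with $x^2$, and $N_n>0$ for $n\ge1$. Put $\xi=x^2+\frac14-b^2$, so that $2\xi>b^2$. For $n\ge1$,

$$
\frac{d\ln D_0}{d\xi}=\frac{2\xi}{\xi^2+b^2}\ge\frac2{\xi+2}\ge\frac{d\ln D_n}{d\xi}.
$$

Hence $\sum_na_nN_n(D_0/D_n)^2$ increases strictly with $x^2$. At $x=0$ it equals $D_0^2f''(b)/2\ge0$, which proves Eq. 12. Since $\Phi$ is symmetric in its arguments, it follows that $\Phi_{\min}(b)=f(b)$ for $b\le b_*$.

To prove Theorem 2, use Eq. 6 with the same value $s_*$ at every $k$, and set $\theta_k=\theta(|q_k|/\sqrt{s_*})$. This gives

$$
(\Psi,L(Q)\Psi)-f_*\ \ge\ \Big\langle\theta_k\Big[\int f\,dP_k-f_*\Big]\Big\rangle. \tag{13}
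$$

In case (a) the average factorizes. The result is Eq. 7 with $f_*$ in place of $\Lambda_\mu$ and $\langle\theta_k\rangle<1$ in place of $\theta$, and $T\le T_P$ follows as before.

In case (b), put $b=|\mathbf h|/2\pi T$. The singlet element in Eq. 2 is now $\Phi(b,Y_k+q_k)$, where $Y_k$ is the orbital part of $X_k$. If $b>b_*$, then $E(Q)\ge\Phi_{\min}(b)\ge f_*$ at once. Suppose $b\le b_*$. The weight is a product of a measure in $k_z$ and a measure in $\varphi$. Also, $\mathbf v_\perp$ is $(E_F-mv_z^2/2)^{1/2}$ times a vector depending on $\varphi$ only. By Eq. 12, the azimuthal average of $\int f\,dP_k=(\Psi,\Phi(b,Y_k)\Psi)$ is nonincreasing in $|v_z|$. So is $\theta_k$. The average of a product of two nonincreasing functions is at least the product of their averages (Chebyshev's inequality), so Eq. 13 again yields Eq. 7 with $f_*$ and $\langle\theta_k\rangle$. This completes the proof.

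When cylindrical symmetry is present, higher Landau levels can be excluded as well.

**Theorem 3.** *Let the field be uniform, and let the Fermi surface, $|\chi|$ and the g factor be invariant under rotations about it, with $\mathbf v_\perp$ not identically zero. Put $\gamma=g_{\min}/g_{\max}$. For $T>T_{c0}e^{-f(\gamma b_*)}$, the order parameter at $H_{c2}$ lies in the lowest Landau level and has $Q=0$. This temperature cannot be lowered for any $\gamma$. For constant g it equals $T_P$.*

The azimuthal average makes $L(Q)$ diagonal in the Landau index $l$. Its eigenvalues are

$$
E_l(Q)=\Big\langle\int u_l(t)^2\,\Phi(b_k,\,\rho_kt+q_k)\,dt\Big\rangle, \tag{14}
$$

where $u_l$ is the normalized Hermite function, $b_k=|\mathbf h_k|/2\pi T$, and $\rho_k\propto|\mathbf v_\perp|\sqrt H/T$. If $\max b_k>b_*$, then every $b_k\ge\gamma b_*$. All eigenvalues are then at least $\Phi_{\min}(\gamma b_*)=f(\gamma b_*)$, which is impossible at the stated temperatures. So Eq. 12 applies at every $k$, and

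$$
\Phi(b_k,x)=f(b_k)+\int_0^{|x|}\partial_r\Phi(b_k,r)\,dr
$$

is a constant plus a positive superposition of the step functions $\mathbf 1(|x|>r)$. For $u_0^2$, a centered interval carries more weight than any other of the same length. It therefore suffices to show that, for $l\ge1$ and any interval $I$ of length $2r$,

$$
\int_Iu_l^2\,dt<\int_{-r}^ru_0^2\,dt=\mathrm{erf}\,r. \tag{15}
$$

For $r\le1$, use the theorem of Szász [15] that $\max_t|u_l(t)|$ decreases with $l$. It gives $u_l^2\le\max u_1^2=2/(e\sqrt\pi)$. The left side of Eq. 15 is then below $0.831r$, while concavity gives $\mathrm{erf}\,r\ge r\,\mathrm{erf}\,1>0.842r$.

For $r\ge1$, let $R_l=\int_r^\infty u_l^2\,dt$ and $d_j=\sqrt{j/2}\,u_j(r)u_{j-1}(r)$, with $d_0=0$. The ladder relations give $R_j-R_{j-1}=d_j/j$ and $d_j+d_{j+1}=ru_j(r)^2$. Therefore

$$
R_l-R_0=r\sum_{j=0}^{l-1}C_j\,u_j(r)^2,\qquad C_j=\frac1{j+1}-\frac1{j+2}+\dots\pm\frac1l.
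$$

All $C_j$ are positive, and $C_0\ge\frac12$. Since $R_0<u_0(r)^2/2r\le ru_0(r)^2/2$, one finds $R_l>2R_0$. The interval $I$ misses one of the two tails $t>r$ and $t<-r$, so its weight is below $1-2R_0=\mathrm{erf}\,r$. This proves Eq. 15, and with it $E_l(Q)>E_0(0)$ unless $l=0$ and $Q=0$.

For sharpness, put nearly all the weight on a cylinder with $v_z=0$ and $g=g_{\min}$. Put the rest on a sheet with $v_z\ne0$ and $g=g_{\max}$, where $b_k$ is just above $b_*$. As the orbital coupling is made weak, $E_0''(0)$ becomes negative, while $E_0(0)$ can be brought arbitrarily close to $f(\gamma b_*)$. Some state other than $l=0$, $Q=0$ then nucleates arbitrarily near the stated temperature.

The values used for UPd₂Al₃ in Ref. 1 are $T_{c0}=2$ K, and $T_{c0}=2.3$ K to allow for pair breaking by the antiferromagnetism. By Eq. 10, a spherical Fermi surface has no LOFF solution above 1.40 K and 1.61 K respectively. This holds for any mass, any mirror symmetric g factor anisotropy, and any transverse pattern of magnetic or exchange field. With a uniform field and a constant g factor, Theorem 2 lowers these limits to 1.12 K and 1.29 K (to the nearest 0.01 K), however strongly the band is warped. All four lie below the observed 1.7 K. To reach that temperature with $T_{c0}=2$ K, Eq. 9 requires $\kappa>3.3$, compared with 1.8 for a sphere and 1.5 for a corrugated cylinder. For a surface of revolution in a uniform field, Theorem 3 requires in addition that the g factor vary by more than a factor of two, since $f(b_*/2)>\ln(2/1.7)$. These conditions support the later doubts about a LOFF interpretation of this material [16].

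Breaking cylindrical symmetry thus cannot bring the modulated state of Ref. 1 into agreement with experiment. The bounds concern the linear instability of a clean superconductor with one pairing channel. They do not cover a first order transition directly from the normal state, or fields that vary along $z$. When both orbital coupling and in-plane anisotropy are present, they exclude modulation along the field for every transverse profile, but do not exclude a change of that profile at $Q=0$, of the kind found near the tricritical point in Ref. 9. It also remains open whether $T_P$ is the ceiling for every Fermi surface when the field and the g factor are uniform.
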